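\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sel}{\mathrm{Sel}^{(2)}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The density of congruent numbers]{A short proof that the congruent numbers have positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem on the density of the integers that satisfy the criteria of Tian, Yuan, and Zhang. The theorem implies that at least $55.9\%$ of the positive squarefree $n\equiv5,6,7\,(8)$ are congruent numbers. We also recover the full Birch and Swinnerton-Dyer conjecture for $y^2=x^3-n^2x$ for at least $41.9\%$ of the positive squarefree $n\equiv 1,2,3\,(8)$. The algebra reduces to one forest expansion of Monsky's determinant, and the densities to one moment calculation.
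\end{abstract}

\maketitle

\section{Introduction}

For a positive squarefree integer $n$, let $E^{(n)}$ be the elliptic curve $y^2=x^3-n^2x$. Put
\[
\mathscr{S}(n)=\frac{L(1,E^{(n)})\cdot|E^{(n)}(\Q)_{\mathrm{tors}}|^2}{\Omega\prod_pc_p},
\]
where $\Omega$ is the volume of $E^{(n)}(\mathbb{R})$ for a N\'eron differential and the $c_p$ are the Tamagawa numbers. In rank zero, the Birch and Swinnerton-Dyer (BSD) conjecture says that $\mathscr{S}(n)$ is the order of the Tate--Shafarevich group. Building on Tian, Yuan, and Zhang \cite{TYZ}, Smith \cite{Smith16} confirmed this modulo two. All four statements in this introduction are his, and our purpose is to give them a simpler proof. They involve the constant
\[
\alpha=\prod_{j\ge1}\left(1-2^{1-2j}\right)=0.4194\ldots.
\]

\begin{thm}\label{thm:rk0}
The number $\mathscr{S}(n)$ is an odd integer if and only if the $2$-Selmer group $\Sel(E^{(n)})$ has rank two, that is, is generated by the image of the $2$-torsion.
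\end{thm}

\begin{cor}\label{cor:bsd}
The full BSD conjecture holds for $E^{(n)}$ whenever $\Sel(E^{(n)})$ has rank two. For each $t\in\{1,2,3\}$, such $n$ have natural density $\alpha$ among the positive squarefree $n\equiv t\,(8)$.
\end{cor}

For $n\equiv5,6,7\,(8)$, Tian, Yuan, and Zhang found sums of genus class numbers whose oddness forces analytic rank one. These are the $\LL_x(n)\in\F_2$ of Table \ref{tab}, with $x\in\{5a,5b,6,7a,7b\}$. The main theorem says how often they are nonzero.

\begin{thm}\label{thm:main}
Let $t\in\{5,6,7\}$, and let $S(t)$ be the set of positive squarefree $n\equiv t\,(8)$ for which $\Sel(E^{(n)})$ has rank three. If row $x$ belongs to the class $t$, then the $n\equiv t\,(8)$ with $\LL_x(n)\ne0$ form a subset of $S(t)$ of relative natural density $1/2$. For $t=5$ and $t=7$, those with $(\LL_{ta}(n),\LL_{tb}(n))\ne(0,0)$ have relative natural density $3/4$.
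\end{thm}

The proof also shows that $S(t)$ has density $2\alpha$ in its class, which gives the following.

\begin{thm}\label{thm:cong}
The curve $E^{(n)}$ has analytic and algebraic rank one, so that $n$ is a congruent number, for at least $62.9\%$, $41.9\%$, and $62.9\%$ of the positive squarefree $n$ in the classes $5$, $6$, and $7$ modulo $8$, respectively.
\end{thm}

Smith matches the eight sums in Table \ref{tab} with eight determinants by analyzing permutations. He then converts the matrices to alternating form, adapts the approximate Markov chain of Swinnerton-Dyer \cite{SD}, and adapts the character sum argument of Kane \cite{Kane} to reach natural density. We replace these steps with three observations.

\begin{enumerate}
\item One determinant is enough. The matrix-tree theorem expands Monsky's determinant as a polynomial in its diagonal entries. Its value gives the first three sums, and its first derivatives give the other five. Those five are therefore linear forms evaluated at the nonzero element of a kernel.
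\item When the Legendre symbols are replaced by random bits, the moments of this kernel can be counted directly, with or without a twist by a linear form. The count allows arbitrary values for the symbols among the small primes.
\item The other symbols can be replaced by random bits one large prime at a time. This takes a single character sum estimate, in which neither the matrix nor its moments appear.
\end{enumerate}

Like Smith, we take the theorems of \cite{TYZ}, the matrices of Monsky and R\'edei, and the theorems of Rubin, Gross--Zagier, and Kolyvagin as given. Our other main inputs are the matrix-tree theorem and the estimates of Siegel--Walfisz and Burgess. We assume nothing about the distribution of Selmer groups. In particular, the densities $\alpha$ and $2\alpha$, due to Heath-Brown \cite{HB94}, are proved along the way. We neither need nor reprove the auxiliary result on more general matrices in \cite[Theorem 3.1]{Smith16}.

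Several of the tools have been used in this subject before. Feng \cite{Feng} applied parities of spanning tree counts to non-congruent numbers. Recovering a distribution from its moments and a parity condition is the method of \cite{HB94}, and our treatment of bilinear sums follows \cite{HB93}. Bartel and Morgan \cite{BM} count injections into Selmer groups and discard degenerate terms by an invariant subspace argument. Proposition \ref{prop:moments} uses an elementary form of that idea. Smith later proved a stronger equidistribution theorem for Legendre symbols by a longer argument \cite[Section 6]{Smith17}, which Pan and Tian \cite{PT} combined with Markov chains.

The percentages in Theorem \ref{thm:cong} become $100\%$ if one combines \cite{Smith17} with the $2$-converse theorems in the preprints \cite{Kriz,OAI}. That route is much deeper, and it does not address the sums in Theorem \ref{thm:main}.

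\section{Reduction to linear algebra}

Write $n=2^em$, where $e\in\{0,1\}$ and $m=p_1\cdots p_r$ is odd. We multiply vectors in $\F_2^r$ coordinatewise. We write $\one$ for the vector of ones, $\sm{c}$ for the sum of the coordinates of $c$, and $D_c$ for the diagonal matrix with diagonal $c$. Define vectors $y,z$ and a matrix $A$ over $\F_2$ by
\[
(-1)^{y_i}=\leg{-1}{p_i},\qquad(-1)^{z_i}=\leg{2}{p_i},\qquad(-1)^{A_{ij}}=\leg{p_j}{p_i}\quad(i\ne j),
\]
with the diagonal of $A$ chosen so that $A\one=0$. The pair $(\sm y,\sm z)$ equals $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$ for $m\equiv1,3,5,7\,(8)$, respectively. Put
\[
B=A+eD_z,\qquad Y=yy^\top+D_y,\qquad M=\begin{pmatrix}D_y&B^\top\\B&D_z\end{pmatrix}.
\]
By the definitions and quadratic reciprocity,
\begin{equation}\label{eq:B}
B\one=ez,\qquad B+B^\top=Y.
\end{equation}
Hence $w=(u,v)$ lies in $\ker M$ if and only if
\begin{equation}\label{eq:ker}
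Bu=zv,\qquad Bv=y(u+v)+\sm{yv}y.
\end{equation}

\begin{lem}[Monsky]\label{lem:monsky}
The rank of $\Sel(E^{(n)})$ is $2+\dim\ker M$. The dimension of $\ker M$ is even for $n\equiv1,2,3\,(8)$ and odd for $n\equiv5,6,7\,(8)$.
\end{lem}

\begin{proof}
Monsky's formula \cite[Appendix]{HB94} gives the rank as two plus the corank of a matrix. For even $n$, that matrix is $M$ up to the order of its blocks. For odd $n$, its kernel consists of the pairs $(c,c')$ with
\[
Ac=z(c+c'),\qquad Ac'=z(c+c')+yc'.
\]
The invertible substitution $v=c+c'$, $u=c+\sm{yv}\one$ turns this system into \eqref{eq:ker}.

We check that the parity follows from \eqref{eq:B} alone. Let $\delta=(y,z)$ be the diagonal of $M$. Then $\delta=Mw_0$, where $w_0=(\sm y\one,\one)$ if $e=0$ and $w_0=(\one,0)$ if $e=1$. The matrix $\left(\begin{smallmatrix}M&\delta\\\delta^\top&1\end{smallmatrix}\right)$ is congruent both to $M\oplus(1+w_0^\top\delta)$ and to $(M+\delta\delta^\top)\oplus(1)$. The latter has odd rank, since $M+\delta\delta^\top$ is alternating. So the rank of $M$ has the parity of $w_0^\top\delta$, which is $\sm y+\sm z$ if $e=0$ and $\sm y$ if $e=1$.
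\end{proof}

The sums of \cite{TYZ} are most easily written as convolutions.

\begin{defn*}
For functions on the odd positive squarefree integers, with values in a commutative $\F_2$-algebra, put
\[
(f*f')(m)=\sum_{d\mid m}f(d)f'(m/d),\qquad(\exp f)(m)=\sum_{m=d_1\cdots d_k}f(d_1)\cdots f(d_k).
\]
The second sum is over unordered factorizations into factors greater than one, so $(\exp f)(1)=1$. We write $1$ for the unit of $*$.

Let $g(d)\in\F_2$ be the parity of $|2\,\mathrm{Cl}(\Q(\sqrt{-d}))|$. Let $g_t(d)$ equal $g(d)$ if $d>1$ and $d\equiv t\,(8)$, and zero otherwise. Put $h(d)=g(2d)$ and $\LL=\exp g_1$. Finally, let $\LL_x(n)$ be the value at $m$ of the function in row $x$ of Table \ref{tab}.
\end{defn*}

Note that $\exp(f+f')=\exp f*\exp f'$, and that $f*f=0$ if $f(1)=0$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$n$ mod $8$&$x$&Function giving $\LL_x$&Linear form $\varphi_x(u,v)$\\\hline
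$1$&$1$&$\LL$&\\
$2$&$2$&$h*\LL$&\\
$3$&$3$&$g_3*\LL$&\\
$5$&$5a$&$g_5*\LL$&$\sm{(y+z)u}$\\
$5$&$5b$&$g_7*g_3*\LL$&$\sm{(y+z)v}$\\
$6$&$6$&$(1+g_7)*h*\LL$&$\sm{yv}$\\
$7$&$7a$&$g_7*\LL$&$\sm{(y+z)v}$\\
$7$&$7b$&$g_5*g_3*\LL$&$\sm{(y+z)u}$
\end{tabular}
\medskip
\caption{The sums of \cite{TYZ}, grouped and labeled as in \cite{Smith16}.}\label{tab}
\end{table}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{TYZ}}]\label{thm:TYZ}
Let row $x$ belong to the class of $n$. If $n\equiv1,2,3\,(8)$, then $\mathscr{S}(n)$ is the square of an integer and has parity $\LL_x(n)$. If $n\equiv5,6,7\,(8)$ and $\LL_x(n)\ne0$, then $E^{(n)}$ has analytic rank one.
\end{thm}

The aim of this section is to read all eight sums from $M$.

\begin{thm}\label{thm:table}
Let row $x$ belong to the class of $n$. If $n\equiv1,2,3\,(8)$, then $\LL_x(n)=\det M$. If $n\equiv5,6,7\,(8)$, then
\[
\LL_x(n)=\begin{cases}\varphi_x(w)&\text{if $\ker M$ is one-dimensional with generator $w$},\\0&\text{otherwise}.\end{cases}
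\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:rk0}]
For $n\equiv1,2,3\,(8)$, combine Lemma \ref{lem:monsky} with Theorems \ref{thm:TYZ} and \ref{thm:table}. In the other classes the Selmer rank is odd, and $\mathscr{S}(n)=0$ because the root number is $-1$.
\end{proof}

\subsection{The first three cases of Theorem \ref{thm:table}}

Give the directed edge $i\to j$ the weight $A_{ij}$. The weight of a rooted forest is the product of the weights of its edges, each directed toward the root of its tree. For $I,J\subseteq\{1,\dots,r\}$ of equal size, let $A_{I,J}$ be $A$ with the rows in $I$ and the columns in $J$ deleted. Modulo two, the all minors matrix-tree theorem \cite{Chaiken} reads as follows.
\begin{quote}
The determinant of $A_{I,J}$ is the total weight of the spanning forests with root set $I$ in which every tree contains exactly one element of $J$.
\end{quote}
For $p_i\mid d\mid m$, let $\tau_i(d)$ be the total weight of the trees on $\{j:p_j\mid d\}$ rooted at $i$. For a vector $c$, put
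\[
\sigma_c(d)=\sum_{p_i\mid d}c_i,\qquad\tau_c(d)=\sum_{p_i\mid d}c_i\tau_i(d).
\]
Juxtaposition of these functions means their pointwise product.

\begin{prop}\label{prop:forest}
For vectors $\xi,\eta$ of indeterminates over $\F_2$,
\begin{equation}\label{eq:forest}
\det\begin{pmatrix}D_\xi&B^\top\\B&D_\eta\end{pmatrix}=\exp(\sigma_\xi\tau_\eta+e\tau_z)(m).
\end{equation}
\end{prop}

\begin{proof}
Write $\eta^I=\prod_{i\in I}\eta_i$. The coefficient of $\eta^I\xi^J$ on the left vanishes unless $|I|=|J|$. In that case it is $(\det B_{I,J})^2$, which equals $\det B_{I,J}$ because it lies in $\F_2$. Expanding in the entries of $eD_z$ as well, we find that the left side is
\[
\sum_{|I|=|J|}\ \sum_{K\cap(I\cup J)=\emptyset}\eta^I\xi^J(ez)^K\det A_{I\cup K,J\cup K}.
\]
Apply the matrix-tree theorem and fix a rooted forest. A triple $(I,J,K)$ for which this forest is counted amounts to an independent choice for each tree. Either its root $i$ goes into $K$, giving the factor $ez_i$, or its root goes into $I$ and one of its vertices $j$ goes into $J$, giving $\eta_i\xi_j$. Grouping the forests by the vertex sets of their trees gives the right side.
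\end{proof}

\begin{lem}[R\'edei]\label{lem:redei}
If $m\equiv3\,(4)$, then $\tau_i(m)=g(m)$ for all $i$. If $m\equiv1\,(4)$ and $m>1$, then $\tau_z(m)=g(m)$. Moreover, $h=\exp\tau_z$.
\end{lem}

\begin{proof}
R\'edei's criterion \cite{Redei} says that $g(n)=1$ exactly when the matrix of additive Hilbert symbols $(q,-n)_p$ has corank one. Here the rows $p$ and columns $q$ run over the primes ramified in $\Q(\sqrt{-n})$. By the product formula, the row $p=2$ can be dropped when it is present. The criterion becomes
\[
\operatorname{rank}A=r-1,\qquad\operatorname{rank}\,(A\mid z)=r,\qquad\operatorname{rank}\,(A+D_z\mid z)=r
\]
for $n\equiv3,1,2\,(4)$, respectively.

Let $\tau=(\tau_i(m))_i$, the diagonal of $\adj A$. Since $A\one=0$, we have $\adj A=\one\tau^\top$. So $\tau\neq0$ exactly when $A$ has rank $r-1$, and then $\tau$ spans the left kernel of $A$. This proves the second claim. It also proves the first, because $\one^\top A=0$ when $\sm y=1$, by \eqref{eq:B}. Finally, $z=(A+D_z)\one$, so $h(m)=\det(A+D_z)$. Now take $e=1$ and $\xi=\eta=0$ in \eqref{eq:forest}.
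\end{proof}

In particular, $\tau_c(d)=g(d)\sigma_c(d)$ when $d\equiv3\,(4)$. Going through the four classes of $d$ modulo $8$ gives
\begin{equation}\label{eq:dict}
\sigma_y\tau_z=g_3,\qquad\sigma_{y+z}\tau_z=g_5,\qquad\sigma_y\tau_{y+z}=g_7.
\end{equation}
The remaining function $g_1$ is accounted for by quadratic reciprocity.

\begin{lem}\label{lem:reverse}
We have $\exp g_3=(1+g_3)*\LL$.
\end{lem}

\begin{proof}
Let $i\ne j$. A spanning tree rooted at $i$ becomes rooted at $j$ when the edges on the path between them are reversed. Reverse these edges one at a time, starting at the end $j$. Reversing the edge $\{a,b\}$ changes the weight by $A_{ab}+A_{ba}=y_ay_b$ times the weight of the other edges. At that moment, the other edges form two trees rooted at $i$ and $j$. Each such pair of trees, with a vertex $a$ in the first and $b$ in the second, arises exactly once. Therefore
\[
\tau_i(m)+\tau_j(m)=\sum_{\substack{m=dd'\\p_i\mid d,\ p_j\mid d'}}\sigma_y(d)\tau_i(d)\cdot\sigma_y(d')\tau_j(d').
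\]
Multiply by $z_iz_j$ and sum over the unordered pairs $\{i,j\}$. The left side becomes $(\sm z+1)\tau_z(m)$. For $m\equiv1\,(8)$, Lemma \ref{lem:redei} and \eqref{eq:dict} then give
\[
g_1(m)=\sum_{\{d,d'\}:\ dd'=m}g_3(d)g_3(d').
\]
For all other $m$, both sides of this identity vanish.

A set of $2k$ factors can be split into pairs in $1\cdot3\cdots(2k-1)$ ways, an odd number. So $\LL=\exp g_1$ is the part of $\exp g_3$ coming from factorizations of even length. One of $2k+1$ factors can be singled out in an odd number of ways, so $g_3*\LL$ is the part coming from those of odd length.
\end{proof}

Fix $e$, and let $\Delta(m)=\det M$. Evaluating \eqref{eq:forest} at $(\xi,\eta)=(y,z)$, we obtain
\begin{equation}\label{eq:Delta}
\Delta=(1+g_3)*\LL\quad\text{if }e=0,\qquad\Delta=(1+g_3)*h*\LL\quad\text{if }e=1.
\end{equation}
The functions $\LL$ and $g_3*\LL$ are supported on the classes $1$ and $3$ modulo $8$, respectively. This proves rows $1$ and $3$. For $e=1$, the relation $g_3*g_3=0$ gives
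\begin{equation}\label{eq:even}
h*\LL=(1+g_3)*\Delta,
\end{equation}
and $\Delta$ is supported on the class $1$ modulo $4$ by Lemma \ref{lem:monsky}. So $h*\LL$ agrees with $\Delta$ on that class, which is row $2$.

\subsection{The five other cases of Theorem \ref{thm:table}}

Let $n\equiv5,6,7\,(8)$, so that $M$ is singular. If its corank exceeds one, then $\adj M=0$. Otherwise let $w=(u,v)$ generate the kernel. Then $\adj M$ is nonzero and symmetric with columns in $\{0,w\}$, so it equals $ww^\top$ and has diagonal $w$.

The derivative of a determinant with respect to a diagonal entry is the corresponding diagonal entry of the adjugate. On the other side, the product rule gives $\partial\exp f=(\partial f)*\exp f$ when $f(1)=0$. Differentiating \eqref{eq:forest} at $(y,z)$ in a direction $(c,c')$ therefore yields
\[
\big((\sigma_c\tau_z+\sigma_y\tau_{c'})*\Delta\big)(m)=\begin{cases}\sm{cu}+\sm{c'v}&\text{if }\dim\ker M=1,\\0&\text{otherwise}.\end{cases}
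\]

Let $e=0$. By \eqref{eq:dict} and \eqref{eq:Delta}, the direction $(y+z,0)$ gives the function $g_5*\LL+g_5*g_3*\LL$ on the left. Its two terms are supported on the classes $5$ and $7$, so this proves rows $5a$ and $7b$. The direction $(0,y+z)$ gives $g_7*\LL+g_7*g_3*\LL$, which proves rows $7a$ and $5b$.

Let $e=1$. The direction $(0,y)$ gives $(g_3+g_7)*\Delta$. Since $\Delta$ is supported on the class $1$ modulo $4$, this agrees with $(1+g_7)*(1+g_3)*\Delta$ at every $m\equiv3\,(4)$. By \eqref{eq:even}, that is row $6$, and Theorem \ref{thm:table} is proved.\qed

\section{Positive density results}

Fix $e$ and an odd class of $m$ modulo $8$. This fixes $\sm y$ and $\sm z$. We will see that every $(u,v)\in\ker M$ satisfies
\begin{equation}\label{eq:forced}
\begin{cases}\sm{yu}=0,\quad\sm{zv}=0&\text{if }e=0,\\
\sm{zv}=\sm{yu},\quad\sm{zu}=\sm y\sm{yu}&\text{if }e=1.\end{cases}
\end{equation}

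\begin{defn*}
Regard $\sm{yu},\sm{zu},\sm{yv},\sm{zv}$ as coordinates on $\F_2^4$. A linear combination $\varphi(u,v)$ of them is \emph{admissible} if it is not identically zero on the plane \eqref{eq:forced}.
\end{defn*}

\begin{thm}\label{thm:density}
Take natural densities among the squarefree $n=2^em$ with $m$ in the fixed class.
\begin{enumerate}
\item If $n\equiv1,2,3\,(8)$, then $\ker M=0$ with density $\alpha$.
\item If $n\equiv5,6,7\,(8)$, then $\dim\ker M=1$ with density $2\alpha$. For each admissible $\varphi$, the kernel is one-dimensional and $\varphi$ is nonzero on it with density $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cong} and Corollary \ref{cor:bsd}]
For $e=0$, the plane \eqref{eq:forced} has coordinates $\sm{zu}$ and $\sm{yv}$. These are the restrictions of $\sm{(y+z)u}$ and $\sm{(y+z)v}$, so both forms and their sum are admissible. For $e=1$, the form $\sm{yv}$ is admissible.

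By Lemma \ref{lem:monsky} and Theorems \ref{thm:table} and \ref{thm:density}, each $\LL_x$ vanishes outside $S(t)$ and is nonzero on half of $S(t)$. For $t=5,7$, the same holds for $\LL_{ta}+\LL_{tb}$. If $(\LL_{ta},\LL_{tb})\neq(0,0)$, then exactly two of $\LL_{ta}$, $\LL_{tb}$, $\LL_{ta}+\LL_{tb}$ are nonzero. This event thus has relative density $\frac12\cdot\frac32=\frac34$, which proves Theorem \ref{thm:main}.

Theorem \ref{thm:TYZ} now gives analytic rank one on sets of density $3\alpha/2$, $\alpha$, $3\alpha/2$ in the classes $5,6,7$. Analytic rank one implies algebraic rank one \cite{GZ,Kol}, and Theorem \ref{thm:cong} follows.

If the Selmer rank is two, then the Tate--Shafarevich group has trivial $2$-part, and $\mathscr{S}(n)$ is odd and positive by Theorems \ref{thm:rk0} and \ref{thm:TYZ}. When $L(1,E^{(n)})\ne0$, Rubin \cite{Rubin} shows that this group is finite and that its order has the same valuation as $\mathscr{S}(n)$ at every odd prime. Together with Theorem \ref{thm:density}(1), this gives the corollary.
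\end{proof}

\subsection{Theorem \ref{thm:density} for random bits}\label{ssec:bits}

Let $r=s+l$, and call an index $i$ \emph{free} if $i>s$. The \emph{block} of $i$ consists of the bits $y_i$, $z_i$, and $A_{ij}$ for $j<i$. Fix the first $s$ blocks arbitrarily, and choose all bits of the free blocks independently and uniformly. The relations \eqref{eq:B} then determine $B$ and $M$. We condition on the prescribed values of $\sm y$ and $\sm z$, an event of probability $1/4$.

In this subsection, limits are taken along any sequence of such models with $l\to\infty$ and $s/l\to0$. They are therefore uniform in the fixed blocks.

\begin{prop}\label{prop:moments}
Fix $k\ge1$. The expected number of linearly independent tuples $(w^1,\dots,w^k)$ in $\ker M$ tends to $2^{k(k+1)/2}$. If each tuple is counted with the sign $(-1)^{\varphi(w^1)}$, where $\varphi$ is admissible, then the expectation tends to zero.
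\end{prop}

\begin{proof}
Write $w^a=(u^a,v^a)$. Let $\Lambda$ be the matrix with columns $\one,u^1,\dots,u^k,v^1,\dots,v^k$. By \eqref{eq:B} and \eqref{eq:ker}, the tuple lies in $\ker M$ exactly when $B\Lambda=C$, where $C$ has the corresponding columns
\[
ez,\qquad zv^a,\qquad y(u^a+v^a)+\sm{yv^a}y.
\]
Let $\lambda_1,\dots,\lambda_r$ be the rows of $\Lambda$, and let $q$ be its rank. Let $H$ be the set of vectors in its row space with first coordinate $1$. Then $H$ contains every $\lambda_i$, and $|H|=2^{q-1}$. Call $(y,z,\Lambda)$ \emph{full} if $(y_i,z_i,\lambda_i)$ takes every value in $\F_2^2\times H$ as $i$ runs over the free indices.

\medskip\noindent\emph{Step 1: triples that are not full are negligible.}
Fix $y,z,\Lambda$. Let $B'$ be $B$ with its diagonal replaced by independent uniform bits. The equation $B'\one=ez$ forces $B'=B$, so
\[
\Prob(B\Lambda=C)=2^r\,\Prob(B'\Lambda=C).
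\]
Choose a set $Q$ of $q$ indices whose rows are independent. Let $i\notin Q$ be free. Given the rest of row $i$ of $B'$, at most one choice of the $q$ uniform bits $(B'_{ij})_{j\in Q}$ satisfies row $i$ of the equation. These bits are independent for different $i$, so
\[
\Prob(B\Lambda=C)\le2^{r-q(l-q)}\ll_k2^s|H|^{-l}.
\]
For a given $H$, there are $|H|^r$ ways to choose rows in $H$. If the rows and the free $y_i,z_i$ are chosen uniformly, some value in $\F_2^2\times H$ is missed with probability at most $4|H|(1-\frac1{4|H|})^l$. Our conditioning costs at most a factor $4$. So the triples that are not full contribute
\[
\ll_k\sum_H(2|H|)^s\Big(1-\frac1{4|H|}\Big)^l.
\]
This tends to zero, because there are $O_k(1)$ sets $H$ and $s/l\to0$.

\medskip\noindent\emph{Step 2: a full triple contributes only if $q=2k+1$.}
Looking at the indices with $(y_i,z_i)=(1,0)$ and $(0,1)$, we see that fullness implies
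\begin{equation}\label{eq:sep}
yc=zc'\ \Longrightarrow\ c=c'=0\qquad\text{for $c,c'$ in the column space of $\Lambda$.}
\end{equation}
Suppose that the $w^a$ are a basis of a subspace $W\subseteq\ker M$. Let $w=(u,v)$ and $w'=(u',v')$ be elements of $W$ such that $u+v'$ is a constant vector $\gamma\one$. Applying $B$ gives
\[
y\big(u'+v'+\sm{yv'}\one\big)=z(v+e\gamma\one).
\]
By \eqref{eq:sep}, both $v$ and $u'+v'$ are constant. The same argument now applies to the pairs $(0,w)$ and $(w',w')$, and shows that $u+v$ and $v'$ are constant. So $u,v,u',v'$ are all constant.

If $q<2k+1$, a relation among the columns of $\Lambda$ provides such $w,w'$, not both zero. Then $W$ contains a nonzero vector $(\beta\one,\beta'\one)$. For this vector, \eqref{eq:ker} and \eqref{eq:sep} give
\[
\beta'=e\beta,\qquad e\beta'=0,\qquad\beta+\beta'+\beta'\sm y=0.
\]
These force $\beta=\beta'=0$, a contradiction.

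\medskip\noindent\emph{Step 3: the probability for a full triple with $q=2k+1$.}
We may take $Q$ to consist of free indices, and the square matrix $\Lambda_Q$ formed by these rows is invertible. For every $i\notin Q$, exactly one choice of $(B'_{ij})_{j\in Q}$ now satisfies row $i$ of $B'\Lambda=C$. Once these choices are made, the rows in $Q$ determine the $Q\times Q$ block of $B'$.

That block is uniform among the $2^{q(q+1)/2}$ blocks allowed by $B'+B'^\top=Y$. For the block just determined, $B'+B'^\top+Y$ is supported on $Q\times Q$. Since $\Lambda_Q$ is invertible, it vanishes exactly when $\Lambda^\top(B'+B'^\top+Y)\Lambda=0$, that is, when
\begin{equation}\label{eq:compat}
\Lambda^\top C+C^\top\Lambda=\Lambda^\top Y\Lambda.
\end{equation}
So $\Prob(B\Lambda=C)$ is zero if \eqref{eq:compat} fails, and otherwise equals
\[
2^{r-q(r-q)-q(q+1)/2}=2^{-2kr}\cdot2^{k(2k+1)}.
\]
There are $2^{2kr}$ tuples in all. A uniformly random one gives a full triple with $q=2k+1$ with probability $1-o(1)$, and it is then independent. Up to $o(1)$, the expectation we want is therefore $2^{k(2k+1)}$ times the probability of \eqref{eq:compat} for uniformly random $u^a,v^a$. In the signed case, this probability is weighted by $(-1)^{\varphi(w^1)}$.

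\medskip\noindent\emph{Step 4: counting the conditions.}
Both sides of \eqref{eq:compat} are alternating, so it imposes one equation for each pair of distinct columns of $\Lambda$. The pairs $(\one,u^a)$, $(\one,v^a)$, $(u^a,v^a)$ give
\[
\sm{zv^a}+e\sm{zu^a}=(\sm y+1)\sm{yu^a},\qquad\sm{yu^a}=e\sm{zv^a},\qquad\sm{yu^a}=\sm{zv^a}.
\]
Together these are equivalent to the two equations \eqref{eq:forced} for $w^a$. For $a<b$, the pairs $(u^a,v^b)$ and $(u^b,v^a)$ both give the first equation below, and the pairs $(u^a,u^b)$ and $(v^a,v^b)$ give the other two:
\begin{align*}
\sm{zv^av^b}&=\sm{yu^au^b},\\
\sm{zu^av^b}&=\sm{zu^bv^a}+\sm{yu^au^b}+\sm{yu^a}\sm{yu^b},\\
\sm{yu^av^b}&=\sm{yu^bv^a}+\sm{yv^av^b}+\sm{yv^a}\sm{yv^b}.
\end{align*}

Consider the bits $\sm y,\sm z,\sm{yc},\sm{zc},\sm{ycc'},\sm{zcc'}$, where $c$ runs over the $2k$ symbols $u^a,v^a$ and $\{c,c'\}$ over their two-element subsets. Before conditioning, their joint distribution tends to the uniform one. Indeed, a nonempty sum $\psi$ of these distinct squarefree monomials is a nonconstant function on $\F_2^{2k+2}$. So the mean of $(-1)^{\sm\psi}$ has absolute value at most $(1-2^{-2k-1})^l$.

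Each bit on the left of the three displayed equations occurs in no other condition. Hence, given $\sm y$ and $\sm z$, the probability of \eqref{eq:compat} tends to $2^{-2k-3k(k-1)/2}$. The first claim follows from
\[
k(2k+1)-2k-\tfrac32k(k-1)=\tfrac12k(k+1).
\]
Given \eqref{eq:compat}, the vector $(\sm{yu^1},\sm{zu^1},\sm{yv^1},\sm{zv^1})$ becomes uniform on the plane \eqref{eq:forced}. This proves the second claim.
\end{proof}

\begin{prop}\label{prop:bits}
Theorem \ref{thm:density} holds with natural densities replaced by limiting probabilities in this model.
\end{prop}

\begin{proof}
Let $X=|\ker M|$. By the parity part of Lemma \ref{lem:monsky}, $X$ takes values $4^jX_0$ with $j\ge0$, where $X_0=1$ in case (1) and $X_0=2$ in case (2). Put
\[
T=\sum_{0\ne w\in\ker M}(-1)^{\varphi(w)},\qquad R_k(X)=\prod_{j=0}^{k-1}(X-2^j).
\]
Proposition \ref{prop:moments} says that the mean of $R_k(X)$ tends to $2^{k(k+1)/2}$, and that the mean of $T\prod_{j=1}^{k-1}(X-2^j)$ tends to zero. For every polynomial $f$, this determines the limiting mean of $f(X)$ and shows that the mean of $Tf(X)$ tends to zero.

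Take
\[
f_k(X)=\prod_{j=1}^k\frac{4^j-X/X_0}{4^j-1}.
\]
It agrees with the indicator $1_{X=X_0}$ when $X\le4^kX_0$. For larger $X$, we have $|f_k(X)|\le2^{-k^2}X^k$ and $X^{k+1}\le2^{k+1}R_{k+1}(X)$. So in all cases
\[
X\,\big|f_k(X)-1_{X=X_0}\big|\le2^{k+1-k^2}R_{k+1}(X).
\]
The limiting mean of the right side is $2^{-k^2/2+O(k)}$. Now let $k\to\infty$. Since $|T|\le X$, the mean of $T\cdot1_{X=X_0}$ tends to zero. In case (2), this says that $\varphi$ is equidistributed on the generator. Also, $\Prob(X=X_0)$ tends to a limit determined by $X_0$ and the limiting means of the $R_k(X)$.

To identify that limit, apply the same argument to a uniform alternating matrix over $\F_2$ whose size $\rho$ tends to infinity with fixed parity. Its corank has the parity of $\rho$. It kills $k$ given independent vectors with probability $2^{-k\rho+k(k+1)/2}$, so the means of the $R_k$ have the same limits as above.

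For $\rho=2j$, the first row is nonzero with probability $1-2^{1-2j}$, and splitting off a hyperbolic plane then leaves a uniform alternating matrix of size $2j-2$. So the probability of invertibility tends to $\alpha$. For odd $\rho$, add a uniform last row and column, keeping the matrix alternating. The result is invertible with probability $1/2$ if the original corank was one, and is singular otherwise. So the probability of corank one tends to $2\alpha$.
\end{proof}

\subsection{Passing to natural density}

We use two classical estimates for a nonprincipal character $\chi$ modulo $q$. The Siegel--Walfisz theorem \cite[Chapter 5]{IK} gives $\sum_{p\le x}\chi(p)\ll_Cx(\log x)^{-C}$ for $q\le(\log x)^C$. Burgess's bound \cite{Burgess} says that the sum of $\chi$ over an interval of length at most $V$, where $V\ge 1$, is $\ll_\theta V^{1/2}q^{\theta}$ for every $\theta>3/16$. We take $\theta=1/5$.

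Fix $0<\varepsilon<1$, let $N$ be large, and put $P=\exp((\log N)^\varepsilon)$. Let $\mathcal P(b)$ be the set of primes in $(P,N/b]$ that do not divide $b$.

\begin{lem}\label{lem:char}
With $b$ running over odd positive squarefree integers and $d$ over divisors of either sign,
\[
\sum_{b\le N/P}\ \sum_{\substack{d\mid2b\\d\ne1}}\ \bigg|\sum_{p\in\mathcal P(b)}\leg dp\bigg|\ll_\varepsilon\frac N{\log N}.
\]
\end{lem}

\begin{proof}
Dropping the condition $p\nmid b$ changes the sum by $O(N(\log N)^2/P)$. Write $d=\kappa f$ and $b=fc$, with $\kappa\in\{\pm1,\pm2\}$ and $f>0$. Fix $\kappa$ and $c$, and put $Z=N/c$. It is enough to show that
\[
\sum_f\bigg|\sum_{P<p\le Z/f}\leg{\kappa f}p\bigg|\ll_\varepsilon\frac Z{(\log N)^2},
\]
where $f$ is odd and squarefree and $\kappa f\ne1$.

Let $F=(\log N)^{80}$, which is a fixed power of $\log P$. For $f\le F$, the Siegel--Walfisz theorem bounds the inner sum by $O_\varepsilon(Zf^{-1}(\log N)^{-3})$, which suffices.

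For $f>F$, divide the ranges of $f$ and $p$ dyadically. This gives $O((\log N)^2)$ sums
\[
\Sigma=\sum_{fp\le Z}a_fa'_p\leg fp,\qquad|a_f|,|a'_p|\le1.
\]
In each, one variable lies in $(U,2U]$ and the other in $(V,2V]$, where $F\le U\le V$ and $UV\le Z$. Apply Cauchy--Schwarz in the variable of size $V$, extend that variable to all odd integers in its range, and expand the square. The other variable is odd and squarefree. So two distinct values $j,j'$ of it leave a nonprincipal character modulo $4jj'$, summed over an interval of length at most $V$. Burgess's bound gives
\[
|\Sigma|^2\ll V\big(UV+U^2\cdot V^{1/2}U^{2/5}\big)\ll Z^2U^{-1/10}.
\]
Thus $\Sigma\ll ZF^{-1/20}=Z(\log N)^{-4}$, as required.
\end{proof}

Choose $m$ uniformly from the set $\mathcal N$ of odd positive squarefree integers up to $N$. List its $s$ prime factors up to $P$ in increasing order, and call their product $a$. Follow them with its $l$ larger prime factors in uniformly random order. Let $\mu$ be the joint law of $a$, $l$, and the blocks of the large primes. Let $\nu$ be the law obtained by keeping $a$ and $l$ and replacing those blocks with independent uniform bits.

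\begin{prop}\label{prop:tv}
The total variation distance between $\mu$ and $\nu$ is $O_\varepsilon(1/\log N)$.
\end{prop}

\begin{proof}
Let $\nu_i$ be the law in which the blocks of the first $i$ large primes are kept and any later ones are replaced. Then $\nu_0=\nu$, and $\nu_i=\mu$ for large $i$. The laws $\nu_{i-1}$ and $\nu_i$ differ only in the block of $p_{s+i}$, and only when $l\ge i$.

Condition on $a$, $l$, and all the other large primes in their positions. This fixes the earlier blocks and $b=m/p_{s+i}$, and it leaves $p_{s+i}$ uniform in $\mathcal P(b)$. The distance of a random bit vector from uniform is at most the sum of the absolute values of its nontrivial Fourier coefficients. For the block of $p_{s+i}$, this sum is at most
\[
\frac1{|\mathcal P(b)|}\sum_{\substack{d\mid2b\\d\ne1}}\bigg|\sum_{p\in\mathcal P(b)}\leg dp\bigg|.
\]
The integer $b$ determines $l$. For each $i\le l$, the event $m/p_{s+i}=b$ has probability $|\mathcal P(b)|/(l|\mathcal N|)$. Summing over $i$ and $b$, we find that the distance from $\mu$ to $\nu$ is at most $|\mathcal N|^{-1}$ times the sum in Lemma \ref{lem:char}. Since $|\mathcal N|\gg N$, the proposition follows.
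\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Proposition \ref{prop:tv} holds for each fixed $\varepsilon$. So the distance still tends to zero if $\varepsilon=\varepsilon(N)$ tends to zero slowly enough. The mean of $s$ is then
\[
\ll\sum_{p\le P}\frac1p\ll1+\varepsilon\log\log N=o(\log\log N).
\]
By the Hardy--Ramanujan theorem, $s+l\ge\frac12\log\log N$ with probability $1-o(1)$. Hence $l\to\infty$ and $s/l\to0$ in probability.

Given $a$ and $l\ge1$, the law $\nu$ assigns probability $1/4$ to our class modulo $8$. Conditioned on that class, it is the model of Section \ref{ssec:bits}. Proposition \ref{prop:bits} thus gives the asserted limits under $\nu$, and so also under $\mu$. The events in Theorem \ref{thm:density} do not depend on the order of the primes, so these limits are their natural densities.
\end{proof}

\end{document}
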